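\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Finiteness of purely cosmetic surgeries]{A short proof of Ito's finiteness theorem for purely cosmetic surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ito proved that a knot in $S^3$ has no purely cosmetic surgeries if its genus is at least $\frac32$ times its braid index, and hence that only finitely many knots of a given braid index can have them. We give a simpler proof. As in Ito's argument, a theorem of Hanselman reduces the problem to bounding the crossing number in terms of the genus and the braid index. We prove such a bound directly, by an elementary induction on words in the band generators.
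\end{abstract}

\maketitle

Write $S^3_K(r)$ for the oriented manifold obtained by surgery of slope $r\in\mathbb{Q}$ on a knot $K\subset S^3$, and write $\cong$ for orientation-preserving homeomorphism. We say that $K$ \emph{admits purely cosmetic surgeries} if $S^3_K(r)\cong S^3_K(r')$ for some $r\neq r'$.

\begin{conjecture}[Cosmetic surgery conjecture]
\label{conj:csc}
Only the unknot admits purely cosmetic surgeries.
\end{conjecture}

The condition on orientations is needed, since opposite slopes on an amphicheiral knot give manifolds that differ only in orientation.

Let $g(K)$, $b(K)$ and $c(K)$ be the genus, the braid index and the crossing number of $K$. This note gives a simpler proof of the following result.

\begin{theorem}[Ito \cite{it1}]
\label{theorem:main}
A knot $K$ with $g(K)\geq\frac32 b(K)$ admits no purely cosmetic surgeries. Among the knots of any fixed braid index, at most finitely many admit purely cosmetic surgeries.
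\end{theorem}

Ito's proof combines Theorem \ref{theorem:hanselman} below with Lowrance's inequality for the Turaev genus \cite{lo}, the Birman--Menasco finiteness theorem \cite{bm} and its quantitative form \cite{it2}, and Varvarezos's theorem on $3$-braid knots \cite{va}. Stronger results have appeared since. Daemi, Lidman and Miller Eismeier \cite{dlm} excluded the slopes $\pm\frac1q$, which leaves only knots of genus two, and a recent manuscript \cite{oa} builds on this to claim all of Conjecture \ref{conj:csc}. Both of these add substantial gauge theory to Hanselman's work.

We keep Ito's plan and the one deep input common to all these proofs, but use none of the other results just listed. Let $th(K)$ be the difference between the largest and the smallest value of $A-M$, the Alexander grading minus the Maslov grading, on the knot Floer homology $\widehat{HFK}(K;\mathbb{Z}/2)$.

\begin{theorem}[Hanselman {\cite[Theorem 2]{ha}}]
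\label{theorem:hanselman}
Suppose that $K$ is non-trivial and $S^3_K(r)\cong S^3_K(r')$ with $r\neq r'$. Then either $\{r,r'\}=\{\pm2\}$ and $g(K)=2$, or $\{r,r'\}=\{\pm\frac1q\}$ for a positive integer
\[ q\leq\frac{th(K)+2g(K)}{2g(K)(g(K)-1)}. \]
\end{theorem}

The braid index enters only through the next estimate, which we prove below starting from a Seifert surface in general position.

\begin{theorem}
\label{theorem:crossing}
A knot $K$ of genus $g$ and braid index $b$ satisfies
\[ c(K)\leq 2(b-1)(2g-1+b). \]
\end{theorem}

For $b\geq4$, Ito \cite{it2} has the better coefficient $2b-5$. The cruder bound is easier to prove, and it is enough even when $b=3$. It controls the thickness through the following well-known fact.

\begin{lemma}
\label{lemma:thickness}
Every knot satisfies $th(K)\leq\frac12c(K)$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.2]{os}, $\widehat{HFK}(K)$ is the homology of a bigraded complex generated by the Kauffman states of a diagram of $K$. The value of $A-M$ on a state is a sum over the crossings, in which a positive crossing contributes $0$ or $\frac12$ and a negative one contributes $0$ or $-\frac12$. So any two values differ by at most half the number of crossings.
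\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Put $g=g(K)$ and $b=b(K)$, and let $g\geq\frac32b$. Then $K$ is non-trivial, so $b\geq2$ and $g\geq3$. By Theorem \ref{theorem:hanselman} it suffices to show that $th(K)<2g(g-2)$.

If $b=2$, then $K$ is the closure of $\sigma_1^{\pm(2g+1)}$, so $th(K)\leq g+\frac12<2g(g-2)$. If $b\geq3$, then $g\geq5$. Lemma \ref{lemma:thickness}, Theorem \ref{theorem:crossing} and $b\leq\frac23g$ give
\[ th(K)\leq\Bigl(\frac{2g}{3}-1\Bigr)\Bigl(\frac{8g}{3}-1\Bigr)=2g(g-2)-\frac{2g(g-3)-9}{9}<2g(g-2). \]
This proves the first assertion. A knot of braid index $b$ that admits purely cosmetic surgeries therefore has $g<\frac32b$. By Theorem \ref{theorem:crossing} it has fewer than $8b^2$ crossings, and there are finitely many such knots.
\end{proof}

It remains to prove Theorem \ref{theorem:crossing}. We write $K$ as a closed braid with some extra strands, which will be erased at the end. We then remove, one at a time, the extra strands that move fewer than four times. The ideas come from the braid foliations of Bennequin \cite{be} and Birman--Menasco \cite{bm}; see Remark \ref{remark:credit}.

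Let $D$ be the closed unit disk and $P\subset\partial D$ a finite set. We consider braids in the plane based at $P$. For distinct $p,q\in P$, the \emph{band generator} $a_{pq}=a_{qp}$ is the positive half twist about the chord $pq$. We say that a letter $a_{pq}^{\pm1}$ \emph{moves} the two strands at $p$ and $q$. We use the standard relations \cite{bkl}: half twists about disjoint chords commute, and for distinct $p,q,r$,
\begin{equation}
\label{eqn:band}
a_{pq}^{\varepsilon}\,a_{qr}\,a_{pq}^{-\varepsilon}=a_{pr},
\end{equation}
where $\varepsilon=\pm1$ depends only on the cyclic order of $p,q,r$.

Let $w$ be a cyclic word of length $|w|$ in the letters $a_{pq}^{\pm1}$, and let $Q\subset\partial D\setminus P$ be finite. Suppose that each $v\in Q$ is assigned its own one-strand component of the closure of $w$, called the \emph{ghost} of $v$. In each gap between consecutive letters this ghost is at some point $p\in P$, and we call the chord $vp$ its \emph{tether} in that gap. We call $w$, with these data, a \emph{tethered word} if the following hold.
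\begin{itemize}
\item[(T1)] In each gap the tethers are pairwise disjoint.
\item[(T2)] The chord of a letter does not cross, in the interior of $D$, any tether in the two adjacent gaps.
\item[(T3)] The graph with vertex set $P$ and one edge $pq$ for each letter $a_{pq}^{\pm1}$ is connected.
\end{itemize}
A tethered word \emph{represents} $K$ if erasing the ghosts from its closure leaves $K$. The exponent of a letter that moves a ghost can be changed freely, since this affects neither the conditions nor the knot represented.

\begin{lemma}
\label{lemma:existence}
A knot $K$ of genus $g$ and braid index $b$ is represented by a tethered word with
\begin{equation}
\label{eqn:counts}
|P|-|Q|=b,\qquad |w|-2|Q|=2g-1+b.
\end{equation}
\end{lemma}

\begin{proof}
Make $K$ a closed $b$-braid, and identify each page $D_t$ with $D$, so that the axis is $\partial D$. We use the following general position statement \cite{be}, \cite[Theorem 1.1]{bf}. The knot bounds a Seifert surface $F$ of genus $g$ that is transverse to the axis and is foliated radially by the pages near it. The surface is transverse to the pages except at finitely many interior saddles, which lie in different pages. Each regular page meets $F$ in arcs only, and each saddle joins two different arcs.

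The orientations of $F$ and of the pages orient these arcs. All points of $K\cap D_t$ have the same sign, so we may take them to be terminal points. Let $P$ and $Q$ be the sets of initial and terminal points on the axis. Then $|P|=|Q|+b$.

As $t$ goes round, the terminal points trace out a braid consisting of $K$ and a constant strand at each point of $Q$. In a regular page, sliding along the arcs gives a path of configurations from $P$ to the set of terminal points. This path varies continuously with $t$ except at a saddle. There the singular leaf is a cross whose ends, in cyclic order, are $p,x,q,y$, with $p,q\in P$. Sliding out along the old arcs and back along the new ones takes $p$ through $x$ to $q$, and $q$ through $y$ to $p$, or the reverse. This is a half twist about an arc in $D$ from $p$ to $q$, so it is $a_{pq}^{\pm1}$. Hence our braid is conjugate to a word $w$ with one letter for each saddle.

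Let the ghost of $v\in Q$ be the component corresponding to the constant strand at $v$. Then $w$ represents $K$, and the tether of $v$ has the same ends as the arc that terminates at $v$. Different components of $F\cap D_t$ are disjoint, which gives (T1) in the regular pages and (T2) in the singular ones.

Finally, flowing backwards along the leaves shows that $F\setminus Q$ deformation retracts to the graph formed by $P$ and the arcs from $p$ to $q$ in the singular leaves. This is the graph in (T3). It is therefore connected, and $|P|-|w|=1-2g-|Q|$. This gives \eqref{eqn:counts}.
\end{proof}

From now on the surface $F$ plays no role. The only isotopy we need, apart from braid relations, is the exchange move in the following form (compare \cite{dy}).

\begin{lemma}
\label{lemma:exchange}
Let $X_1$ and $X_2$ be disjoint adjacent intervals in the cyclic order of $P$. Let $w=w_1w_2$, where no letter of $w_i$ joins $X_i$ to its complement. Then interchanging $X_1$ and $X_2$ in the cyclic order, while keeping the order within each and the word $w$, does not change the closure as a link with labelled components.
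\end{lemma}

\begin{proof}
Take the braid axis to be vertical. The closure bounds a surface made of a small horizontal disk at each point of $P$ and a half-twisted band for each letter, the bands running along successive pages. Choose a plane through the axis, and put the pages of $w_1$ and $w_2$ in its two open sides $H_1$ and $H_2$. Draw each band as two horizontal segments joined by a vertical one. Put the vertical segment close to the axis if both ends lie in the same $X_i$, and far from it otherwise.

The disks of $X_i$ and the bands between them now form a thin cluster along the axis. All bands leaving the cluster $X_1$ run horizontally into $H_2$, and all those leaving $X_2$ run horizontally into $H_1$. Push the first cluster into $H_2$ and the second into $H_1$, slide them vertically past each other together with these horizontal segments, and push them back.
\end{proof}

\begin{lemma}
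\label{lemma:reduction}
Suppose that a tethered word representing $K$ has a ghost that is moved by at most three letters. Then $K$ is represented by a tethered word with one ghost fewer and the same values of $|P|-|Q|$ and $|w|-2|Q|$.
\end{lemma}

\begin{proof}
Let $v\in Q$ be the point with this ghost. Since $|P|\geq2$, condition (T3) shows that the ghost moves. It returns to its starting point, so it moves two or three times.

\smallskip
\emph{Step 1: we may swap consecutive letters with disjoint chords.}
If two connected unions of chords are disjoint, then so are their convex hulls. In the gap between the two letters, apply this to the two chords, each taken together with the tethers that end on it. These two sets are disjoint by (T1) and (T2). Each letter changes tethers only inside its own hull, so (T1) and (T2) hold in either order. The braid and the graph are unchanged.

\smallskip
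\emph{Step 2: three moves can be reduced to two.}
Suppose that the ghost of $v$ moves three times. Name its positions so that it goes $p\to q\to r\to p$ and the chord $vq$ separates $p$ from $r$. Each letter between the moves $p\to q$ and $q\to r$ has its chord disjoint from $vq$, by (T2). By Step 1 we can shift the letters on the side of $r$ to before the first move, and those on the side of $p$ to after the second. The two moves are then consecutive. Choosing their exponents suitably, we use \eqref{eqn:band} to replace
\[ a_{pq}^{\varepsilon}\,a_{qr}\quad\text{by}\quad a_{pr}\,a_{pq}^{\varepsilon}. \]
The ghost of $v$ now moves only twice. The knot and $|w|$ are unchanged, and (T3) still holds.

We check (T1) and (T2). Just before these two letters, let the strands at $q$ and $r$ be the ghosts of $x$ and $y$. (If either is not a ghost, omit $x$ or $y$ and its tethers below.) The tethers involved change as follows:
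\begin{align*}
\text{old word:}\quad&\{vp,xq,yr\}\xrightarrow{\ pq\ }\{vq,xp,yr\}\xrightarrow{\ qr\ }\{vr,xp,yq\},\\
\text{new word:}\quad&\{vp,xq,yr\}\xrightarrow{\ pr\ }\{vr,xq,yp\}\xrightarrow{\ pq\ }\{vr,xp,yq\}.
\end{align*}
By (T1) for the old word, $x$ lies between $p$ and $q$, and $y$ lies between $q$ and $r$. Thus $v,p,x,q,y,r$ are the successive vertices of a convex hexagon. Every chord in the second line is a side of this hexagon or a diagonal from $p$, so no two of them cross. All other tethers miss the connected set $vp\cup pq\cup qr\cup xq\cup yr$, and hence miss the hexagon.

\smallskip
\emph{Step 3: a ghost that moves twice can be removed.}
We now have
\[ w=a_{pq}^{\pm1}\,u\,a_{pq}^{\pm1}\,u', \]
where the tether of $v$ is $vp$ during $u$ and $vq$ during $u'$. Write the cyclic order of $P\cup Q$ as $v,X,p,Y,q,Z$, where the intervals $X,Y,Z$ may be empty. Consider the chords of the letters and the tethers of the other ghosts. By (T1) and (T2):
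\begin{itemize}
\item[(a)] during $u$, each has both ends in $X$ or both ends in $Y\cup\{q\}\cup Z$;
\item[(b)] during $u'$, each has both ends in $Z$ or both ends in $X\cup\{p\}\cup Y$.
\end{itemize}
Here ``during'' includes the gaps at both ends of the subword.

Forget the point $v$, and interchange the adjacent intervals $X$ and $\{q\}\cup Z$. The cyclic order becomes $p,Y,X,q,Z$. By (a) and (b), Lemma \ref{lemma:exchange} applies to the points of $P$ in these two intervals, with $w_1=a_{pq}^{\pm1}u\,a_{pq}^{\pm1}$ and $w_2=u'$. So the closure is unchanged.

The chord $pq$ now has $X\cup Y$ on one side and $Z$ on the other. By (b) and the band relations there is a sign $\varepsilon$ with
\[ a_{pq}^{\varepsilon}\,u'\,a_{pq}^{-\varepsilon}=u'', \]
where $u''$ is $u'$ with $p$ renamed $q$. The exponents of the two letters $a_{pq}^{\pm1}$ are at our disposal, so we may replace $w$ by $uu''$. The ghost of $v$ then stays at $p$, and we delete it together with $p$. The knot is still $K$. Both $|P|$ and $|Q|$ have dropped by one, and $|w|$ has dropped by two.

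It remains to see that $uu''$ is tethered in the cyclic order $Y,X,q,Z$. In this order $X$ is an interval, and its complement is cyclically ordered as $Y,q,Z$ was before. So by (a) no crossings arise during $u$. Likewise $Z$ is an interval, and its complement is cyclically ordered as $X,p,Y$ was before, with $q$ in place of $p$. So by (b) none arise during $u''$. The new graph is obtained from the old one by contracting the two edges $pq$, so it is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:crossing}]
By Lemmas \ref{lemma:existence} and \ref{lemma:reduction}, $K$ is represented by a tethered word that satisfies \eqref{eqn:counts} and in which every ghost moves at least four times. Each letter moves two strands. Hence the total number of moves made by the $b$ strands of $K$ is at most
\begin{equation}
\label{eqn:moves}
2|w|-4|Q|=2(2g-1+b).
\end{equation}
In the usual diagram of a band generator, the two moving strands pass in front of the strands between them. Every crossing involves a moving strand, and no two strands cross twice. Once the ghosts are erased, each move therefore accounts for at most $b-1$ crossings.
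\end{proof}

\begin{remark}
\label{remark:credit}
The word in Lemma \ref{lemma:existence} is essentially the extended boundary word of Birman and Hirsch \cite{bh}, and the ghosts correspond to the negative vertices of the braid foliation. Steps 2 and 3 are versions for words of Birman and Menasco's change of foliation and exchange move; see \cite{bm} and \cite[Section 2]{bf}. The bound \eqref{eqn:moves} corresponds to Ito's inequality $2R_{aa}+R_{ab}\leq2(2g-1+b)$ in \cite{it2}, where it is deduced by eliminating four types of vertices and applying an Euler characteristic identity for the remaining types. The simplification here is that only the negative vertices need attention, and that they can be removed by rewriting the word. We do not use essential arcs, signs of saddles, destabilization, or the classification of vertices by type.
\end{remark}

\begin{thebibliography}{99}

\bibitem{be} D. Bennequin,
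{\em Entrelacements et \'equations de Pfaff,}
Ast\'erisque 107--108 (1983), 87--161.

\bibitem{bf} J. Birman and E. Finkelstein,
{\em Studying surfaces via closed braids,}
J. Knot Theory Ramifications 7 (1998), 267--334.

\bibitem{bh} J. Birman and M. Hirsch,
{\em A new algorithm for recognizing the unknot,}
Geom. Topol. 2 (1998), 175--220.

\bibitem{bkl} J. Birman, K. H. Ko and S. J. Lee,
{\em A new approach to the word and conjugacy problems in the braid groups,}
Adv. Math. 139 (1998), 322--353.

\bibitem{bm} J. Birman and W. Menasco,
{\em Studying links via closed braids VI: A nonfiniteness theorem,}
Pacific J. Math. 156 (1992), 265--285.

\bibitem{dlm} A. Daemi, T. Lidman and M. Miller Eismeier,
{\em Filtered instanton homology and cosmetic surgery,}
arXiv:2410.21248.

\bibitem{dy} I. Dynnikov,
{\em Arc-presentations of links: monotonic simplification,}
Fund. Math. 190 (2006), 29--76.

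\bibitem{ha} J. Hanselman,
{\em Heegaard Floer homology and cosmetic surgeries in $S^3$,}
J. Eur. Math. Soc. 25 (2023), 1627--1669.

\bibitem{it1} T. Ito,
{\em A remark on a finiteness of purely cosmetic surgeries,}
arXiv preprint, April 2021.

\bibitem{it2} T. Ito,
{\em A quantitative Birman--Menasco finiteness theorem and its application to crossing number,}
arXiv:2010.12150.

\bibitem{lo} A. Lowrance,
{\em On knot Floer width and Turaev genus,}
Algebr. Geom. Topol. 8 (2008), 1141--1162.

\bibitem{oa} OpenAI,
{\em Purely cosmetic surgery on knots in the three-sphere,}
manuscript dated September 23, 2026, \url{https://github.com/openai/math}.

\bibitem{os} P. Ozsv\'ath and Z. Szab\'o,
{\em Heegaard Floer homology and alternating knots,}
Geom. Topol. 7 (2003), 225--254.

\bibitem{va} K. Varvarezos,
{\em 3-braid knots do not admit purely cosmetic surgeries,}
Acta Math. Hungar. (2021), arXiv:2005.07278.

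\end{thebibliography}
\end{document}
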